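\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{{\mathcal K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Ha}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand\qfor{\;\;\text{for }}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[On the order of functions in Kjellberg's class]{On the order of functions in Kjellberg's class: a short proof of a theorem of Rippon and Stallard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rippon and Stallard determined the order and lower order of a positive harmonic function which vanishes on a sparse sequence of slits along the negative real axis. We give a short proof of their theorem, using only textbook properties of harmonic functions. The upper and lower bounds are obtained together, from one mean value inequality and Liouville's theorem.
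\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The subject of this paper is the growth of certain subharmonic functions which serve as models for entire functions of order at most~$1/2$. Kjellberg \cite{Kj} used positive harmonic functions vanishing on a geometric sequence of radial slits to test the sharpness of theorems on the minimum modulus. Rippon and Stallard \cite{RS} extended his construction to far more general sequences of slits, and so obtained entire functions for which a density bound in Barry's $\cos\pi\rho$ theorem \cite{Ba} is attained. Their construction has since been applied in complex dynamics \cite{NRS}.

The main theorem of \cite{RS} gives the exact order and lower order of many of these model functions, and our purpose is to prove it in a simpler way. It concerns the following class.

\begin{definition}
The class $\K$ consists of the continuous subharmonic functions~$u$ in~$\C$ for which there is a closed set $E\subset(-\infty,0]$ such that $u=0$ on~$E$ and~$u$ is positive and harmonic in $\C\setminus E$. We put $E^*=\{-x:x\in E\}$.
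\end{definition}

{\it Remark}\; In \cite{RS} the points of~$E$ are also required to be regular for the Dirichlet problem. We make no use of this requirement.

Let $B(r)=\max_{|z|=r}u(z)$. The {\it order} $\rho(u)$ and the {\it lower order} $\lambda(u)$ are the upper and lower limits of $\log B(r)/\log r$ as $r\to\infty$. Similarly, the {\it upper} and {\it lower logarithmic densities} $\overline{\Lambda}(S)$ and $\underline{\Lambda}(S)$ of a measurable set $S\subset[0,\infty)$ are the upper and lower limits of
\[
\frac{1}{\log r}\int_{S\cap(1,r)}\frac{dt}{t}\quad\text{as } r\to\infty.
\]
With this notation, \cite[Theorem~1.3]{RS} reads as follows.

\begin{theorem}[Rippon and Stallard]\label{main}
Let $0\le a_0<b_0<a_1<b_1<\cdots$ satisfy
\begin{equation}\label{sparse}
a_n^{1/n}\to\infty\;\text{ as } n\to\infty,
\end{equation}
and let $u\in\K$ correspond to the set $E=\bigcup_{n\ge0}[-b_n,-a_n]$. Then
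\[
\rho(u)=\tfrac12\overline{\Lambda}(E^*)\quad\text{and}\quad\lambda(u)=\tfrac12\underline{\Lambda}(E^*).
\]
\end{theorem}

The proof in \cite{RS}, which is the only earlier one known to us, has three parts. First, a representation of~$u$ as a potential \cite{He} shows that $B(r)=u(r)$. Next, the lower bounds are deduced from an inequality of Beurling \cite{Be}. Finally, the upper bounds are obtained by comparing the Harnack and hyperbolic metrics of $\C\setminus E$ \cite{BS,Hn}, applying a symmetrisation theorem of Weitsman \cite[Theorem~9.16]{Ha} and the Beardon--Pommerenke estimate \cite{BP}, and summing the resulting integrals over the gaps between the slits. For certain special sets~$E$, Nicks, Rippon and Stallard \cite[Section~4]{NRS} obtained upper bounds in another way, from the circular means of~$u$.

We need none of these results. Instead, we restrict~$u$ to the positive real axis and consider its {\it local exponent of growth},
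\[
p(r)=\frac{ru'(r)}{u(r)},\qfor r>0.
\]
We show that~$p(r)$ is close to $1/2$ when $-r$ lies deep inside a slit, close to~$0$ when $-r$ lies deep inside a gap, and bounded in all cases.

\begin{theorem}\label{local}
Let $u\in\K$ and let $\chi$ be the characteristic function of $E^*$.
\begin{itemize}
\item[(a)] For $r>0$, we have $u(r)\le B(r)\le 32u(r)$ and $|p(r)|\le1$.
\item[(b)] For each $\eps>0$, there exists $L>1$ such that
\[
|p(r)-\tfrac12\chi(r)|\le\eps
\]
whenever the interval $(r/L,Lr)$ is either contained in $E^*$ or disjoint from~$E^*$.
\end{itemize}
\end{theorem}

Condition \eqref{sparse} ensures that part~(b) applies to all~$r$ outside a set of logarithmic density zero, so Theorem~\ref{main} follows by integrating $p(r)/r$.

Part~(b) is proved by rescaling~$u$ and passing to a limit. This is a well-established method in the study of subharmonic functions; see Anderson and Baernstein \cite{AB} and Azarin \cite{Az}. It was recently applied by Karafyllia \cite{Ka} to another exponent of growth, the Hardy number of a simply connected domain. From \cite{RS} we retain the substitution $z=w^2$, the plan of integrating along the positive real axis, and the use of \eqref{sparse} to discard neighbourhoods of the ends of the slits.

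In Section~\ref{prelim} we list the classical facts that we use and prove the one estimate on which the argument rests. Theorem~\ref{local} is proved in Section~\ref{local-proof} and Theorem~\ref{main} in Section~\ref{main-proof}.

\section{Preliminary results}\label{prelim}

We write $w=x+iy$, $\Ha=\{w:x>0\}$ and $\D=\{w:|w|<1\}$, and $dA$ denotes area measure. Apart from mean value properties, we use only the following standard facts about real harmonic functions; see \cite{ABR}, for example.

\begin{itemize}
\item {\it Harnack's inequality.} If $h$ is positive and harmonic in the disc of radius~$1$ about~$w_0$, then $|\nabla h(w_0)|\le 2h(w_0)$.
\item {\it The reflection principle.} Let $G$ be an open annulus centred at~$0$. If~$h$ is continuous in $G\cap\overline{\Ha}$, harmonic in $G\cap\Ha$ and zero on $G\cap i\R$, then the formula $h(w)=-h(-\overline w)$ extends~$h$ harmonically to~$G$.
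\item {\it Compactness.} A locally uniformly bounded sequence of harmonic functions has a subsequence which converges locally uniformly, together with its derivatives, to a harmonic function.
\item {\it Liouville's theorem.} Let $h$ be harmonic in $\C\setminus\{0\}$, with $|h(w)|\le C(1+|w|)^2$ for some constant~$C$. Then the singularity at~$0$ is removable and~$h$ is a linear combination of $1$, $x$, $y$, $xy$ and $x^2-y^2$. If also $h\ge0$, then~$h$ is constant.
\end{itemize}

Given $u\in\K$ and $r>0$, we define
\[
U_r(w)=\frac{u(rw^2)}{u(r)},\qfor w\in\C.
\]
This function is even, continuous, non-negative and subharmonic in~$\C$. It is positive and harmonic wherever $rw^2\notin E$, in particular off the imaginary axis, and
\begin{equation}\label{at-one}
U_r(1)=1,\qquad \frac{\partial U_r}{\partial x}(1)=2p(r).
\end{equation}
The functions $U_r$ have the following common majorant.

\begin{lemma}\label{bound}
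If $u\in\K$ and $r>0$, then $U_r(w)\le 8(1+|w|)^2$, for $w\in\C$.
\end{lemma}

\begin{proof}
The map $\phi(w)=(w-1)/(w+1)$ takes $\Ha$ conformally onto~$\D$, with $\phi(1)=0$. So $U_r\circ\phi^{-1}$ is a positive harmonic function in~$\D$ with value~$1$ at~$0$, and its integral over~$\D$ is~$\pi$, by the mean value property. Changing variables and using the fact that~$U_r$ is even, we obtain
\[
\pi=\int_{\Ha}\frac{4U_r(w)}{|1+w|^4}\,dA\ge 2\int_{\C}\frac{U_r(w)}{(1+|w|)^4}\,dA.
\]
Now take $w_0\in\C$, and let $\Delta$ be the disc with centre $w_0$ and radius $R=1+|w_0|$. We have $1+|w|\le 2R$ in~$\Delta$. Since $U_r$ is non-negative and subharmonic, it follows that
\[
\pi\ge\frac{2}{(2R)^4}\int_{\Delta}U_r\,dA\ge\frac{2\pi R^2}{(2R)^4}\,U_r(w_0)=\frac{\pi U_r(w_0)}{8R^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{local}}\label{local-proof}

Clearly $u(r)\le B(r)$, and Lemma~\ref{bound} with $|w|=1$ gives $B(r)\le32u(r)$. Also, $|p(r)|\le1$ by \eqref{at-one} and Harnack's inequality, applied to $U_r$ at $w_0=1$. This proves part~(a).

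Suppose that part~(b) is false for some $\eps>0$. Then for each integer $k\ge2$ there exists $r_k>0$ such that $I_k=(r_k/k^2,k^2r_k)$ is either contained in $E^*$ or disjoint from~$E^*$, and
\begin{equation}\label{false}
|p(r_k)-\tfrac12\chi(r_k)|>\eps.
\end{equation}
By passing to a subsequence, we can assume that $\chi(r_k)$ has a fixed value $\sigma\in\{0,1\}$.

Let $G_k=\{w:1/k<|w|<k\}$, and note that $-r_kw^2\in I_k$ for $w\in G_k\cap i\R$. If $\sigma=0$, then $U_{r_k}$ is therefore harmonic throughout $G_k$, and we put $V_k=U_{r_k}$. If $\sigma=1$, then $U_{r_k}$ vanishes on $G_k\cap i\R$, and we let $V_k$ be the extension of $U_{r_k}$ from $G_k\cap\overline\Ha$ to $G_k$ given by the reflection principle. In both cases $V_k$ is harmonic in $G_k$, equals $U_{r_k}$ near~$1$ and, by Lemma~\ref{bound}, satisfies
\[
|V_k(w)|\le8(1+|w|)^2,\qfor w\in G_k.
\]

The annuli $G_k$ exhaust $\C\setminus\{0\}$. By compactness and a diagonal argument, a further subsequence of $(V_k)$ converges locally uniformly to a function~$V$ which is harmonic in $\C\setminus\{0\}$ and satisfies the same bound. By \eqref{at-one} and \eqref{false},
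\begin{equation}\label{limit}
V(1)=1\quad\text{and}\quad\left|\frac{\partial V}{\partial x}(1)-\sigma\right|\ge2\eps.
\end{equation}

We now apply Liouville's theorem. If $\sigma=0$, then $V\ge0$, so $V$ is constant. If $\sigma=1$, then $V$ vanishes on the imaginary axis, so $V(w)=\alpha x+\beta xy$ for some $\alpha,\beta\in\R$, and $\alpha=V(1)=1$. In either case $(\partial V/\partial x)(1)=\sigma$. This contradicts \eqref{limit}, and part~(b) is proved.\qed

\section{Proof of Theorem~\ref{main}}\label{main-proof}

Let $N(r)$ be the number of indices $n$ with $a_n\le r$. If $1<a_n\le r<a_{n+1}$, then $N(r)/\log r\le(n+1)/\log a_n$. Hence, by \eqref{sparse},
\begin{equation}\label{count}
N(r)=o(\log r)\;\text{ as } r\to\infty.
\end{equation}

Fix $\eps>0$, take $L$ as in Theorem~\ref{local}, part~(b), and let~$F$ be the union of the intervals $(c/L,Lc)$, where $c$ runs through the non-zero endpoints $a_n$ and $b_n$. At most $2N(Lr)$ of these intervals meet $(1,r)$, so
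\[
\int_{F\cap(1,r)}\frac{dt}{t}\le4N(Lr)\log L,\qfor r>1.
\]
If $t>0$ and $t\notin F$, then $(t/L,Lt)$ contains no endpoint. It is therefore contained in~$E^*$ or disjoint from $E^*$, and so $|p(t)-\frac12\chi(t)|\le\eps$. If $t\in F$, then $|p(t)-\frac12\chi(t)|\le3/2$, by Theorem~\ref{local}, part~(a). Thus, for $r>1$,
\begin{align*}
\left|\log\frac{u(r)}{u(1)}-\frac12\int_{E^*\cap(1,r)}\frac{dt}{t}\right|
&=\left|\int_1^r\bigl(p(t)-\tfrac12\chi(t)\bigr)\frac{dt}{t}\right|\\
&\le\eps\log r+6N(Lr)\log L.
\end{align*}
The last term is $o(\log r)$, by \eqref{count}. Since $\eps$ is arbitrary and $u(r)\le B(r)\le32u(r)$, we conclude that
\begin{equation}\label{asymptotic}
\frac{\log B(r)}{\log r}=\frac{1}{2\log r}\int_{E^*\cap(1,r)}\frac{dt}{t}+o(1)\;\text{ as } r\to\infty.
\end{equation}
Taking upper limits gives $\rho(u)=\frac12\overline{\Lambda}(E^*)$, and taking lower limits gives $\lambda(u)=\frac12\underline{\Lambda}(E^*)$.\qed

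\medskip
{\it Remark}\; The hypotheses on~$E$ were used only to show that~$F$ has logarithmic density zero. So \eqref{asymptotic} holds for every $u\in\K$ such that, for each $L>1$, the set of $t>0$ for which $(t/L,Lt)$ meets both $E^*$ and its complement has logarithmic density zero.

\end{document}
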